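\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\cD{{\cal D}}
\def\cH{{\cal H}}
\def\cM{{\cal M}}
\def\cN{{\cal N}}
\def\cQ{{\cal Q}}
\setlist{itemsep=-2pt,topsep=3pt}

\begin{document}
\title{Euler's and Walecki's Theorems\\ for Dense Simplicial Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $d\ge2$, and let $K$ be a $d$-dimensional simplicial complex on $n$ vertices in which every $d$ vertices lie in at least $(\frac{d}{d+1}+\varepsilon)n$ facets. For large $n$, we prove that {\it evenness} of $K$ is equivalent to a decomposition into spheres, to an Euler tour by one sphere and, subject to a necessary divisibility condition when $d=2$, to a decomposition into {\it spanning} spheres. The constant $\frac{d}{d+1}$ is best possible in every dimension. Spanning triangulations of any fixed closed connected PL manifold may be used instead of spanning spheres.
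\end{abstract}

\section{Introduction}
By Euler's theorem, a connected graph with even degrees splits into cycles and can be traced by one closed trail. For complete graphs, Walecki showed that the cycles can all be taken Hamiltonian \cite{alspach}. The same is true for every large regular graph whose degree is even and at least half its order, as Nash-Williams conjectured and Csaba, K\"uhn, Lo, Osthus, and Treglown proved \cite{cklot}.

Hammack and Kainen \cite{hk} extended Euler's theorem to regular CW-complexes. In that generality, cycles give way to minimal even complexes, and the closed trail to a map from a pseudomanifold. One would like to know when {\it spheres} can play both roles, and their earlier papers \cite{hk-bhms,hk-geomb} find sphere decompositions for many skeleta of Platonic polytopes. On the Hamiltonian side, Ehard and Joos \cite{ej} proved that a quasirandom complex can be {\it almost} decomposed into spanning triangulated manifolds, and asked whether exact decompositions exist.

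This paper determines, in every dimension, the asymptotic minimum degree at which Euler's theorem holds with spheres. At the same degree, the spheres can be taken spanning. For skeleta of the simplex this is a higher-dimensional Walecki theorem. The proof also covers dense quasirandom complexes and arbitrary lists drawn from a finite set of manifolds. It thus answers the question of Ehard and Joos when the density is constant and the manifolds, though not their triangulations, are prescribed.

The positive results use absorption. Our absorber is assembled from bistellar flips inside a sparse acyclic complex built from a binary tree. The matching obstruction is $2$-torsion in homology, supplied by the six-vertex projective plane.

Section 2 gives definitions and states the results (Theorems \ref{th:main} and \ref{th:general}). Section 3 contains four lemmas, and Section 4 proves the theorems. Earlier work is reviewed in Section 5. We end with an application to cubes and some open questions.

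\section{Definitions and main result}
Fix $d\ge2$, put $r:=d+1$, and let $V$ be a set of $n$ vertices. A {\bf complex on $V$} is a pure $d$-dimensional simplicial complex with vertices in $V$. We identify it with its set of {\bf facets}, which are $r$-subsets of $V$, so $|K|$ counts facets. Every $d$-subset of $V$ is called a {\bf side}. Write $S+v$ and $S-v$ for adding and deleting an element. A vertex $v$ is a {\bf neighbor} of the side $s$ in $K$ if $s+v\in K$, and the number of neighbors is the {\bf degree} of $s$. The least and greatest degrees, over all sides, are $\delta(K)$ and $\Delta(K)$. We call $K$ {\bf even} if all degrees are even, that is, if $K$ is a cycle modulo $2$. The sign $\sqcup$ denotes facet-disjoint union and $*$ denotes join.

Balls, spheres, and manifolds are piecewise linear (PL), and of dimension $d$ unless we say otherwise; see \cite{rs} for the standard facts about them. Manifolds are closed and connected. A complex is {\bf spanning} if it uses every vertex of $V$. To {\bf stack} a new vertex $v$ on a facet $e$ is to replace $e$ by the $r$ facets of $v*\partial e$.

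A {\bf spherical Euler tour} of $K$ is a continuous map $\Sigma\to K$, where $\Sigma$ is a regular CW-sphere, which takes each closed cell homeomorphically onto a face and is bijective on facets. Identifying the cells of dimension at most $d-2$ that have equal images turns it into an Euler cover in the sense of \cite{hk}.

A {\bf patch} is a vertex-disjoint union of balls. Two patches are {\bf interchangeable} if they have the same vertex set and their balls can be paired so that paired balls have the same boundary. A subcomplex $P$ of $N$ is {\bf full} if it contains every face of $N$ whose vertices all lie in $P$.

\begin{lemma}\label{lm:replace}
If a patch $P$ is full in a triangulated manifold $N$, and $P'$ is interchangeable with $P$, then $(N\setminus P)\cup P'$ triangulates the same manifold on the same vertices.
\end{lemma}
\begin{proof}
The complex generated by the facets of $N\setminus P$ meets $P$ in $\partial P$. By fullness it has no other faces on the vertex set of $P$, so it meets $P'$ in $\partial P'=\partial P$. The identity on the common boundary of two balls extends to a PL homeomorphism between them.
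\end{proof}

Here is the main result.

\begin{theorem}\label{th:main}
Let $d\ge2$ and $\varepsilon>0$, and let $n$ be sufficiently large. For a complex $K$ on $n$ vertices with $\delta(K)\ge(\frac d{d+1}+\varepsilon)n$, these conditions are equivalent:
\begin{enumerate}
\item[{\em (i)}] every side has even degree,
\item[{\em (ii)}] $K$ is a facet-disjoint union of spheres,
\item[{\em (iii)}] $K$ has a spherical Euler tour.
\end{enumerate}
If $d\ge3$, or if $d=2$ and $2n-4$ divides $|K|$, they are also equivalent to
\begin{enumerate}
\item[{\em (iv)}] $K$ is a facet-disjoint union of spanning spheres.
\end{enumerate}
With $-\varepsilon$ in place of $+\varepsilon$, condition {\em (i)} implies none of the other three.
\end{theorem}

An $n$-vertex triangulation of a surface $M$ has $2n-2\chi(M)$ facets, so the divisibility condition is necessary. Taking for $K$ the complete complex, we obtain the following.

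\begin{corollary*}
Let $n$ be large in terms of $d$. The $d$-skeleton of the simplex with $n$ vertices is a facet-disjoint union of spanning spheres if and only if either $d\ge3$ and $n\equiv d\pmod 2$, or $d=2$ and $n\equiv0,4\pmod{12}$.
\end{corollary*}

We will prove something stronger than (i)$\Rightarrow$(iv). Say that $K$ is {\bf $\alpha$-extendable into $U\subseteq V$} if any $r$ sides, not necessarily distinct, have at least $\alpha n$ common neighbors in $U$. When $U=V$ we just say {\bf $\alpha$-extendable}.

\begin{theorem}\label{th:general}
Let $d\ge2$ and $\alpha>0$, let $\cM$ be a finite set of $d$-manifolds, and let $n$ be sufficiently large. Let $K$ be an even, $\alpha$-extendable complex on $n$ vertices with $\delta(K)\ge(\frac23+\alpha)\Delta(K)$, and let $M_1,M_2,\ldots$ be any sequence in $\cM$. If $d=2$, assume that $|K|=\sum_{i\le T}(2n-2\chi(M_i))$ for some $T$. Then, for some $T$,
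\[
K=N_1\sqcup\cdots\sqcup N_T,
\]
where each $N_i$ is a spanning triangulation of $M_i$.
\end{theorem}

The two conditions involving $\alpha$ hold for the quasirandom (``typical'') complexes of \cite{ej} at any fixed positive density.

All constants below may depend on $d$ and $\cM$. In a hierarchy $a\ll b\ll c$, the constants are chosen from right to left, each sufficiently small in terms of those already chosen. The notation $o(\cdot)$ refers to $n\to\infty$ with the constants fixed. We use the inequalities of Chernoff and McDiarmid and the Lov\'asz Local Lemma \cite{as,mcd}.

\section{Some properties of templates and balls}
We will design complexes abstractly, using formal {\bf symbols} as extra vertices, and afterwards place the symbols in $V$. A {\bf template} is a finite indexed family of sets, called {\bf clusters}, consisting of symbols and vertices of $V$. It is {\bf $k$-bounded} if each cluster has at most $k$ elements and each symbol lies in at most $k$ clusters. A family of sets is {\bf $\zeta$-sparse} if every $S\subseteq V$ with $0\le|S|\le d$ is contained in at most $\zeta n^{r-|S|}$ members.

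A template may come with {\bf required facets}. These are $r$-subsets of clusters, each containing a symbol. We demand that, in some ordering of the symbols, each symbol is the last symbol of at most $r$ required facets.

\begin{lemma}\label{lm:embed}
Given $k$ and $\beta>0$, there is $C$ such that the following holds for fixed $0<\zeta\le1/C$ and large $n$. Suppose that the symbols of a $k$-bounded, $\zeta$-sparse template are partitioned into groups of size at most $\zeta n$, and that each group has a target set into which the complex $Y$ is $\beta$-extendable. Then the symbols can be placed in their targets so that
\begin{enumerate}
\item[{\em (a)}] the elements of any one cluster, or of any one group, go to distinct vertices,
\item[{\em (b)}] the required facets go to distinct facets of $Y$,
\item[{\em (c)}] the images of the clusters form a $C\zeta$-sparse family.
\end{enumerate}
\end{lemma}
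\begin{proof}
Place the symbols in order, regarding elements of $V$ as already placed. The {\it load} of $S\subseteq V$ is the number of clusters whose placed part contains $S$. For a large constant $E=E(k,\beta)$ and each $j\le d$, we keep the load of every $j$-set at most $\lambda_j:=E^j\zeta n^{r-j}$. This holds initially.

Let $x$ be the next symbol. The required facets with last symbol $x$ determine at most $r$ sides, which have at least $\beta n$ common neighbors $v$ in the target of $x$. We discard three kinds of $v$.

First, discard the at most $k^2+\zeta n$ vertices that already occur in a cluster or in the group of $x$. Second, discard those $v$ that would complete a facet already used. Used facets lie in placed parts of clusters, so there are at most $rk\lambda_d$ such $v$. Third, discard $v$ if the load of $S+v$ exceeds $\lambda_{j+1}/2$ for some $j$-set $S$, $j<d$, in the placed part of a cluster of $x$. There are at most $k2^k$ such $S$. For each, the loads of the sets $S+v$ sum to at most $k\lambda_j$, so at most $2kn/E$ vertices are discarded.

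If $E$ is large and $\zeta$ is small, some $v$ survives. Placing $x$ there raises loads only of the sets $S+v$ above, each by at most $k\le\lambda_{j+1}/2$.
\end{proof}

In the next lemma, sets of facets are also viewed as integer vectors indexed by (unoriented) $r$-sets. Let $|Q|=r+1$, and let $I\subset Q$ with $2\le|I|\le r-1$. Put
\[
B_Q(I):=\{Q-x:x\in I\}=\partial I*(Q\setminus I).
\]
The balls $B_Q(I)$ and $B_Q(Q\setminus I)$ both have vertex set $Q$ and boundary $\partial I*\partial(Q\setminus I)$; they are the two sides of a bistellar move. We call the vector
\[
\varphi_Q(I):=B_Q(Q\setminus I)-B_Q(I)
\]
a {\bf flip in $Q$}. Each flip is congruent to $\partial Q$ modulo $2$, the negative of a flip is a flip, and $\varphi_Q(I)-\varphi_Q(I')=2B_Q(I')-2B_Q(I)$. Exchanging one element of $I$, or adding one to it, gives these facts about $r$-subsets $e,e'$ of $Q$:
\begin{equation}\label{eq:flip}
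2(e-e')\mbox{ is a sum of two flips in $Q$; \ if $d\ge3$, so is }\pm2e.
\end{equation}
Call complexes $L$ and $L_0$ {\bf compatible} if their symmetric difference is even and, when $d=2$, also $|L|=|L_0|$.

\begin{lemma}\label{lm:flips}
There is $k=k(d)$ with the following property. For every non-empty complex $X$ on $V$ with $\Delta(X)\le\gamma n$, there is a $k$-bounded, $k\sqrt\gamma$-sparse template $\cQ$, with clusters of size $r+1$, such that
\begin{enumerate}
\item[{\em (a)}] each $r$-set lies in at most $k$ clusters, and each facet of $X$ lies in at least one,
\item[{\em (b)}] for all compatible $L,L_0\subseteq X$, the vector $L-L_0$ is a sum of flips in clusters, with no flip used more than $k$ times.
\end{enumerate}
\end{lemma}
\begin{proof}
Implied constants in this proof depend only on $d$. {\it We first put $X$ inside a sparse acyclic complex.}

Place $V$ among the leaves of a complete binary tree with at most $2n$ leaves. Leaves have height $0$, so at most $2n/2^j$ nodes have height $j$. Two multisets of nodes are {\it close} if their entries can be matched so that matched nodes are equal or adjacent.

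For a face $S$ of $X$, possibly empty, let $\cD_S$ consist of all multisets obtained as follows: take a facet $e\supseteq S$ of $X$, and replace each element of $e\setminus S$ by itself or by one of its ancestors. Introduce a symbol $[t]$ for each $t\in\cD_\emptyset$. Let $\Gamma_S$ be the simplicial complex on the symbols $[S\cup t]$, $t\in\cD_S$, whose faces correspond to sets of pairwise close members of $\cD_S$. (Here $S\cup t$ is a multiset union.) Observe that
\begin{equation}\label{eq:nested}
S\subseteq S'\ \Longrightarrow\ \Gamma_{S'}\subseteq\Gamma_S.
\end{equation}

Suppose $q:=r-|S|\ge1$. At most $\gamma n^q$ facets of $X$ contain $S$. List each set $e\setminus S$ in a fixed order, and prescribe the heights $j_1,\ldots,j_q$ of the replacements. The number of resulting multisets is at most $\gamma n^q$, and also at most $(2n)^q2^{-j_1-\cdots-j_q}$. Taking the geometric mean and summing over the heights gives
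\begin{equation}\label{eq:size}
|\cD_S|=O(\sqrt\gamma\,n^{r-|S|}).
\end{equation}

Each $\Gamma_S$ is contractible. Indeed, let $\cD_S^j$ consist of the members of $\cD_S$ with all heights at least $j$. For $j$ below the height of the root, let $\rho:\cD_S^j\to\cD_S^{j+1}$ raise every entry of height $j$ to its parent. If $t,t'\in\cD_S^j$ are close, then $\rho(t)$ is close to both $t'$ and $\rho(t')$, as one checks entry by entry. Hence $\sigma\cup\rho(\sigma)$ is a face for each face $\sigma$ on $\cD_S^j$, and $\rho$ is homotopic to the inclusion. Composing these maps contracts $\Gamma_S$ to the multiset whose entries are all the root.

Let $\Theta$ consist of all sets $S\cup\sigma$, where $S$ is a face of $X$ and $\sigma$ is a face of $\Gamma_S$; either may be empty. By \eqref{eq:nested}, $\Theta$ is a simplicial complex containing $X$. It is acyclic modulo $2$. To see this, write a reduced cycle as $\sum_SS*z_S$, with $z_S$ in the augmented chain complex of $\Gamma_S$, and take a largest $S$ with $z_S\ne0$. Then $\partial z_S=0$, so $z_S=\partial w$ in $\Gamma_S$. Adding $\partial(S*w)$ removes the term of $S$ and otherwise changes only terms of smaller sets. Repeating this reduces the cycle to zero.

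Let $\cQ_0$ be the set of $(d+1)$-dimensional faces of $\Theta$. A multiset $t$ is close to $O(1)$ others, and $[t]\in\Gamma_S$ forces $S\subseteq t$. So each symbol lies in $O(1)$ faces of $\Theta$. Every member of $\cQ_0$ containing $S\subseteq V$ also contains a symbol of $\Gamma_S$, so $\cQ_0$ is $O(\sqrt\gamma)$-sparse by \eqref{eq:size}. A $d$-dimensional face without symbols is a facet $e$ of $X$, and lies in exactly one member of $\cQ_0$, namely $e+[e]$. Thus $\cQ_0$ satisfies (a).

{\it We now pass from parity to integers.} Let $F$ be the set of $r$-subsets of members of $\cQ_0$. If $L,L_0$ are compatible, acyclicity gives $L-L_0\equiv\sum_{Q\in\cQ'}\partial Q\pmod2$ for some $\cQ'\subseteq\cQ_0$. Choose a flip $\varphi_Q$ in each $Q\in\cQ'$. Then
\[
L-L_0-\sum_{Q\in\cQ'}\varphi_Q=2z,
\]
where $z$ is an integer vector supported on $F$, with entries $O(1)$ by (a). For $d\ge3$, statement (b) follows from \eqref{eq:flip}, with $\cQ=\cQ_0$.

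Let $d=2$. Now every flip has coordinate sum zero, so $z$ does too. Put on $F$ an expander graph of degree $O(1)$ in which at least $|F'|$ edges leave each set $F'$ of at most half the vertices \cite{hlw}. By the max-flow min-cut theorem, $z$ is an integer combination, with coefficients $O(1)$, of the vectors $e-e'$ for edges $ee'$ of this graph. For each such edge take three new symbols $y_1,y_2,y_3$. Writing $e=x_1x_2x_3$, add the clusters
\[
x_1x_2x_3y_1,\qquad x_2x_3y_1y_2,\qquad x_3y_1y_2y_3,
\]
and the three analogous clusters for $e'$. These six tetrahedra form a path from $e$ to $e'$, so \eqref{eq:flip} writes $2(e-e')$ as a sum of twelve flips in them. This proves (b) for the enlarged template $\cQ$. Each member of $\cQ_0$ gives rise to $O(1)$ new clusters, so boundedness, sparseness, and (a) survive with larger constants.
\end{proof}

The other two lemmas cut a complex into balls in such a way that all vertices lie in about equally many balls, even if the complex is irregular.

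\begin{lemma}\label{lm:marks}
If $\delta(H)\ge\frac23\Delta(H)$, then two vertices can be marked in each facet of $H$ so that every vertex is marked $2|H|/n\pm o(n^d)$ times.
\end{lemma}
\begin{proof}
Give each triple $\tau\subseteq V$ the weight $w(\tau):=|\{e\in H:\tau\subseteq e\}|/\binom r3$. The total weight is $|H|$. Give each pair the sum of the weights of the triples containing it. This is a fixed multiple of the sum of the degrees of the sides containing the pair, so all pair weights lie in an interval $[2\mu/3,\mu]$.

We claim that each $\tau$ can distribute $2w(\tau)$ among its vertices, at most $w(\tau)$ to each, so that every vertex receives $2|H|/n$ in all. By max-flow min-cut it suffices that $\sum_\tau w(\tau)\min(2,|\tau\cap S|)\ge2|H||S|/n$ for every $S\subseteq V$. Put $a=|S|$ and $b=n-a$. Let $w_i$ and $p_i$ be the total weights of the triples and of the pairs with exactly $i$ vertices in $S$. The condition becomes
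\begin{equation}\label{eq:hall}
2w_0+w_1\le2|H|b/n.
\end{equation}
We have $p_0=3w_0+w_1$, $\ p_1=2w_1+2w_2$, and $p_0+p_1+p_2=3|H|$. If $b\le n/4$, then
\[
2w_0+w_1\le p_0\le\mu b(b-1)/2\le2\mu b(n-1)/9\le2|H|b/n.
\]
If $b>n/4$, use $2w_0+w_1\le\frac23(p_0+p_1/4)$. Then \eqref{eq:hall} follows from
\[
ap_0\le\frac{\mu ab(3b-3)}6\le\frac{\mu ab(2b+n-2)}6\le\Big(b-\frac n4\Big)p_1+bp_2 .
\]
This proves the claim.

Independently in each facet, choose a uniformly random triple $\tau$. Omit one vertex of $\tau$ and mark the other two, omitting $x$ with probability $1-y/w(\tau)$, where $y$ is the share that $\tau$ gives to $x$. Each vertex has $2|H|/n$ marks in expectation, and Chernoff's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lm:balls}
Let $1/n\ll1/\ell\ll\zeta\ll1/k\ll\theta$. If $\delta(H)\ge\frac23\Delta(H)$, then $H$ is a facet-disjoint union of balls, each with at most $\ell$ vertices and at most $k$ boundary vertices, such that
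\begin{enumerate}
\item[{\em (a)}] each side is in the boundary of at most $\zeta n$ balls,
\item[{\em (b)}] each vertex lies in $|H|/(2^{d-1}n)\pm\theta n^d$ balls,
\item[{\em (c)}] any two vertices lie together in at most $2n^{d-1/2}$ balls.
\end{enumerate}
\end{lemma}
\begin{proof}
Mark $H$ as in Lemma \ref{lm:marks}. Put $m=\lfloor\ell/4\rfloor$ and $m'=\lfloor k/4\rfloor$, and choose constants $\rho_0\ll\rho_1\ll\cdots\ll\rho_d\ll\zeta$. Let $C_j$ be the cycle of length $j$, and let $O_j$ be the join of $j$ two-point complexes, a $(j-1)$-sphere.

We remove spheres and balls from $H$ one at a time. They are found by the supersaturated form of Erd\H{o}s's theorem \cite{erdos,es}: {\it for fixed $j,m$ and $\rho>0$, any set of $\rho n^j$ ordered $j$-tuples from $V$ contains $\Omega(n^{jm})$ products $A_1\times\cdots\times A_j$ of disjoint $m$-sets.} Call a pair of vertices {\it heavy} if it lies in the vertex sets of at least $n^{d-1/2}$ complexes removed so far. There are always $O(n^{3/2})$ heavy pairs, so we can and do choose every product with no heavy pair in $A_1\cup\cdots\cup A_j$.

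{\it Stage $0$.} While more than $\rho_0n^r$ facets remain, list each with its marked vertices first, and remove a sphere $C_{2m}*O_{d-1}$ in which all marks are on the cycle.

{\it Stage $j$, for $1\le j\le d$.} A $j$-set $S$ is {\it bad} if more than $\rho_jn^{r-j}$ remaining facets contain it when the stage begins. For each bad $S$ in turn, remove balls until this is no longer so. If $j\ge2$, the balls have the form $S*O_{r-j}$. If $S=\{v\}$, either at least half of the remaining facets at $v$ are marked at $v$, or at least half are not. Accordingly, remove a ball $v*O_d$ with every facet marked at $v$, or a ball $v*C_{2m'}*O_{d-2}$ with no facet marked at $v$.

Regard each facet left after stage $d$ as a ball. Finally, split each sphere of stage $0$ into two balls by detaching one facet, chosen independently and uniformly.

(a) By Chernoff's inequality, we may assume that each side lies in at most $2n/m$ detached facets. Each side lies in at most $\rho_dn$ facets left after stage $d$. When stage $j\ge1$ begins, a $(j-1)$-set lies in at most $\rho_{j-1}n^{r-j+1}$ remaining facets, and so in at most $r\rho_{j-1}n/\rho_j$ bad $j$-sets. If $s$ is in the boundary of a ball removed at the bad set $S$, then $s+x$ is a facet of that ball for some $x\in S$. This $x$ determines the ball, and $S-x\subseteq s$. So stage $j$ contributes at most $2^dr\rho_{j-1}n/\rho_j$ balls at $s$. The total is below $\zeta n$.

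(b) Each sphere with $v$ on its cycle, and each ball $v*O_d$, uses exactly $2^d$ facets marked at $v$. Every other facet marked at $v$ lies in a ball with at most $k$ vertices and with $v$ on its boundary. By (a), at most $\zeta n^d$ balls have $v$ on their boundary. Hence the complexes of the first two kinds number $2|H|/(2^dn)\pm k^r\zeta n^d$. Any further ball containing $v$ either has $v$ on its boundary or has at least $m'$ facets at $v$. There are at most $(\zeta+1/m')n^d$ of those, and (b) follows.

(c) A pair lies in a facet of at most $n^{d-1}$ removed complexes, which yield at most $2n^{d-1}$ balls. In any other removed complex containing it, both vertices came from the chosen product, so the pair was not yet heavy.
\end{proof}

\section{Machinery and proof of main theorem}
The plan is to set aside a sparse reserve $X$. Proposition \ref{pr:cover} covers everything outside $X$ by spanning manifolds, leaving an unpredictable part of $X$ unused. Proposition \ref{pr:absorb} supplies patches which, built into the manifolds beforehand, can be exchanged for others so as to take up that part.

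We need the following result of Ehard, Glock, and Joos \cite[Theorem 1.2]{egj}. The weight of a set of edges is the sum of their weights.

\begin{theorem*}
Let $0<\kappa<1$, $u\ge2$, and $\xi=\kappa/(50u^2)$, and let $D$ be sufficiently large. Let $\cH$ be a $u$-uniform hypergraph with at most $\exp(D^{\xi^2})$ edges, in which each vertex lies in at most $D$ edges and each pair of vertices in at most $D^{1-\kappa}$. Let at most $\exp(D^{\xi^2})$ non-negative weight functions on the edges be given. Then $\cH$ has a matching $\cN$ such that $w(\cN)=(1\pm D^{-\xi})w(\cH)/D$ for each given $w$ with $w(\cH)\ge D^{1+\kappa}\max w$.
\end{theorem*}

\begin{proposition}\label{pr:cover}
Let $1/n\ll\zeta\ll\eta\ll\beta,1/k_0$. Let $H$, $X$, and patches $P_1,P_2,\ldots$ (possibly none) be pairwise facet-disjoint complexes on $V$. Suppose that $X$ is $\beta$-extendable, that $\delta(H)\ge\frac23(\Delta(H)+\Delta(X))$, and that the vertex sets of the patches have size at most $k_0$ and form a $\zeta$-sparse family. Let $T$ be an integer with
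\[
(1+\eta)T_0\le T\le(1+2\eta)T_0,\qquad\mbox{where}\quad T_0:=\frac{|H|+|X|/3}{2^{d-1}n},
\]
and let $M_1,\ldots,M_T\in\cM$. Then there are facet-disjoint spanning triangulations $N_c$ of $M_c$, $1\le c\le T$, whose union consists of $H$, the patches, and part of $X$. Each patch is full in some $N_c$, and patches in the same $N_c$ are vertex-disjoint.
\end{proposition}
\begin{proof}
Choose further constants with $1/n\ll1/\ell\ll\zeta\ll1/k\ll\theta\ll\eta\ll\beta_1\ll\beta$. The indices $c\le T$ are called {\it colors}. Since $\delta(H)\ge2\beta n/3$, we have $\beta_1n^d\le T_0\le T\le n^d$.

\medskip\noindent
(1) {\it Cutting into items.} Split $X$ uniformly at random as $X_0\sqcup X_1\sqcup X_2$. A {\it site} for $v$ is a facet $e\in X_1$ with $v\notin e$ and $v*\partial e\subseteq X_2$. With high probability, $X_0$ is $\beta_1$-extendable, $|X_1|=|X|/3\pm o(n^r)$, and every vertex has at least $\beta_1n^r$ sites.

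The first two claims follow from Chernoff's inequality. For the third, $v$ lies in $\Omega(\beta^2n^r)$ sets $Q$ of size $r+1$ with $\partial Q\subseteq X$: take a facet at $v$ and a common neighbor of its $r$ sides. Each $Q-v$ is a site with probability $3^{-r-1}$. A facet containing $v$ affects the count by at most $n$, and any other facet by at most $1$, so McDiarmid's inequality applies. Fix such a splitting.

Apply Lemma \ref{lm:balls} to $H\cup X_1$. The resulting balls, and the given patches, are the {\it items}. Each item has at most $\ell$ vertices and at most $k$ boundary vertices. There are at most $2\zeta n^r$ items, each side is in the boundary of at most $2\zeta n$ of them, and each pair of vertices lies in at most $3n^{d-1/2}$. The number $m(v)$ of items containing $v$ is $T_0\pm3\theta n^d=(1\pm\eta/4)T_0$. Therefore
\[
\eta_v:=1-m(v)/T\in[\eta/2,\,3\eta].
\]

\noindent
(2) {\it Offering colors.} For each color $c$, form a set $U_c$ by including each $v$ independently with probability $\eta_v$. Put $p=2^{-\ell}$. If an item $B$ has no vertex in $U_c$, {\it offer} it the color $c$ with probability $p/\prod_{v\in V(B)}(1-\eta_v)$, by an independent coin toss. Thus $B$ is offered $c$ with overall probability $p$.

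We track $n+2$ bounded functions $w$ of an item: the constant $1$, its number of vertices, and, for each $v$, its number of sites for $v$. With high probability the following all hold.
\begin{enumerate}[leftmargin=1.3cm]
\item[(R1)] Each $U_c$ has size $\sum_v\eta_v\pm o(n)\le4\eta n$, and $X_0$ is $\eta^2$-extendable into it. Each $v$ lies outside $m(v)\pm o(n^d)$ of the sets $U_c$. Any set of at most $\ell$ vertices lies inside at least $(\eta/3)^\ell T$ of them.
\item[(R2)] Each item is offered $(1\pm o(1))pT$ colors. For each $v$, at most $(3\eta+o(1))pT$ of these colors have $v\in U_c$.
\item[(R3)] If $v\notin U_c$, then $(1\pm o(1))pT$ items containing $v$ are offered $c$.
\item[(R4)] For each $c$ and each tracked $w$, the sum of $w$ over the items offered $c$ is $p\sum_Bw(B)\pm o(n^r)$.
\end{enumerate}
Chernoff's inequality gives (R1) and (R2). In (R3), the expectation given $v\notin U_c$ is $m(v)p/(1-\eta_v)=pT$. Each other vertex or coin affects the count by at most $3n^{d-1/2}$, and these effects sum to $O(n^d)$. Their squares thus sum to $O(n^{2d-1/2})$, and McDiarmid's inequality applies. It also gives (R4), where the squared effects sum to $O(n^{2d+1})$. Fix such an outcome.

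\medskip\noindent
(3) {\it Coloring most items.} Form a hypergraph $\cH$ with one edge
\[
\{B\}\cup\{(c,v):v\in V(B)\}
\]
for each offer of a color $c$ to an item $B$. Pad the edges with private vertices to size $\ell+1$. A matching in $\cH$ colors some of the items so that items of one color are vertex-disjoint. By (R2) and (R3), the degrees in $\cH$ are at most some $D=(1+o(1))pT$. A pair of vertices of $\cH$ lies in at most $3n^{d-1/2}$ edges. So the theorem quoted above applies with $\kappa=1/(3d)$.

For any polynomial number of bounded weight functions, it gives a matching $\cN$ with
\[
w(\cN)=(1\pm o(1))\,w(\cH)/D\pm o(n).
\]
(If $w(\cH)$ is too small for the theorem, raise $w$ to its maximum on $\lceil D^{1+\kappa}\rceil$ edges. This shows $w(\cN)=O(D^\kappa)=o(n)$.) The colored items will be called {\it early}. A vertex is {\it stray} for $c$ if it lies neither in $U_c$ nor in an early item of color $c$. We can ensure the following.
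\begin{enumerate}[leftmargin=1.3cm]
\item[(C1)] Each vertex lies in $o(n^d)$ uncolored items and is stray for $o(n^d)$ colors.
\item[(C2)] Each color has at most $3\zeta n/\beta_1$ early items and $o(n)$ stray vertices. For each $v$, its early items contain at least $\beta_1n/2$ sites for $v$.
\item[(C3)] For each side $s$ and vertex $v$, at most $4\eta n$ facets containing $s$ lie in early items whose color $c$ has $v\in U_c$.
\end{enumerate}
For (C1), give weight $1$ to the offers made to items containing $v$. By (R2), $m(v)-o(n^d)$ of these items are colored, necessarily with distinct colors; now use (R1). For (C2), weight the offers of $c$ by the tracked functions and use (R4). In particular, the early items of color $c$ cover $\sum_vm(v)/T\pm o(n)=n-|U_c|\pm o(n)$ vertices. For (C3), weight an offer of $c$ to $B$ by the number of facets of $B$ containing $s$ if $v\in U_c$, and by $0$ otherwise. The total weight is at most $(3\eta+o(1))pTn$, by (R2).

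\medskip\noindent
(4) {\it Coloring the rest.} By (C1), there are $o(n^r)$ uncolored items. Give each in turn a color $c$ with $V(B)\subseteq U_c$, so that these {\it late} items are vertex-disjoint within a color and no color gets more than $\zeta n/\ell$ of them. By (C1), these restrictions exclude only $o(n^d)$ of the at least $(\eta/3)^\ell T$ colors supplied by (R1). Let $U'_c$ be $U_c$ minus the vertices of the late items of color $c$. Then $X_0$ is $(\eta^2/2)$-extendable into $U'_c$.

\medskip\noindent
(5) {\it Building the manifolds.} Fix $c$. Let $b_c$ be the number of balls in the items of color $c$, plus the number of stray vertices. Start with a fixed triangulation of $M_c$ on new symbols, and one of its facets $x_1\cdots x_r$. For $j=1,2,\ldots$, stack a new symbol $x_{j+r}$ on $x_j\cdots x_{j+r-1}$. After $O(b_c+1)$ steps we have a triangulation of $M_c$ with bounded vertex degrees and with $b_c$ pairwise disjoint facets.

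Close each ball $B$ of color $c$ to a sphere by coning $\partial B$ to a new symbol. By $d$ successive stackings of new symbols inside the cone, produce a facet consisting only of symbols. For each stray vertex $v$, take the sphere $\partial(g+v)$, where $g$ is a facet made of $r$ new symbols. Attach these $b_c$ spheres to the triangulation of $M_c$ by connected sum, identifying their all-symbol facets with the $b_c$ disjoint facets. Finally, stack a new symbol $y_e$ on every facet $e$ that is not in an item.

The result is a triangulation of $M_c$ that contains all items of color $c$ and all stray vertices. A face without symbols is a face of an item or a stray vertex, so every item is full.

Do this for all $c$. Take the sets $e+y_e$ as clusters and the facets of the balls $y_e*\partial e$ as required facets, with the symbols $y_e$ last in the order. This template is $k'$-bounded for some $k'=k'(k)$. The part of a cluster lying in $V$ is empty, a stray vertex, or a boundary face of a ball in an item. A non-empty set $S$ is a boundary face in at most $2\zeta n^{r-|S|}$ items. Also $b_c\le5k\zeta n/\beta_1$. Together with (C1), this shows that the template is $\sqrt\zeta$-sparse and that each color has at most $\sqrt\zeta\,n$ symbols.

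Let the symbols of color $c$ form a group with target $U'_c$, and apply Lemma \ref{lm:embed} with $Y=X_0$. We obtain facet-disjoint triangulations $N'_c$ of $M_c$ on $V$. Their facets outside the items lie in $X_0$, and every vertex missing from $N'_c$ lies in $U_c$.

\medskip\noindent
(6) {\it Inserting the missing vertices.} A {\it task} is a pair $(c,v)$ with $v$ missing from $N'_c$. Its {\it options} are the sites $e$ for $v$ in early items of color $c$. Such an option {\it uses} $e$ and the $r$ facets of $v*\partial e$. By (C2), each task has at least $\beta_1n/2$ options. Over all tasks, a facet of $X_1$ is used by at most $4\eta n$ options, by (R1). A facet of $X_2$ is used by at most $4r\eta n$ options, by (C3) applied to the $r$ ways of writing it as $s+v$.

Choose an option for each task independently and uniformly. Two tasks {\it clash} if their choices use a common facet. For any one task, the probabilities of its clashes with other tasks sum to at most $8r(r+1)\eta/\beta_1\le1/8$. So the clash events involving either of two given tasks have total probability at most $1/4$. By the Local Lemma, some choice has no clash.

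For each task $(c,v)$, stack $v$ on the chosen facet of $N'_c$. This gives spanning triangulations $N_c$. Only facets of $X_1$ have been released, only facets of $X_2$ have been added, and the patches remain full.
\end{proof}

\begin{proposition}\label{pr:absorb}
There is $k_0=k_0(d)$ such that the following holds for $1/n\ll\gamma\ll\zeta,\beta$. Let $X\ne\emptyset$ and $Y$ be facet-disjoint complexes on $V$, where $\Delta(X)\le\gamma n$ and $Y$ is $\beta$-extendable, and let $L_0\subseteq X$. Then there are $A\subseteq Y$ and patches $P_i$ such that
\begin{enumerate}
\item[{\em (a)}] $A\sqcup L_0=\bigsqcup_iP_i$,
\item[{\em (b)}] the vertex sets of the $P_i$ have size at most $k_0$ and form a $\zeta$-sparse family,
\item[{\em (c)}] for every $L\subseteq X$ compatible with $L_0$, we have $A\sqcup L=\bigsqcup_iP'_i$, where each $P'_i$ is a patch interchangeable with $P_i$.
\end{enumerate}
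\end{proposition}
\begin{proof}
We first solve the problem with repeated facets allowed, and then separate the copies by stacking.

Take $\cQ$ and $k$ from Lemma \ref{lm:flips}. For each flip $\varphi_Q(I)$ with $Q\in\cQ$, create $k$ {\it slots on $Q$}. Such a slot has two {\it positions}: the initial one $B_Q(I)$, and the flipped one $B_Q(Q\setminus I)$. Every facet of $X$ occurs in some initial position. So the sum of all initial positions is $W+L_0$ for a non-negative integer vector $W$. Regard $W$ as a set of {\it tokens}, with $W(e)$ tokens of type $e$.

Let $L\subseteq X$ be compatible with $L_0$. By Lemma \ref{lm:flips}(b), we can flip some slots so that the positions sum to $W+L$. Then we can {\it distribute} the tokens and the facets of $L$ among the slots: for each facet $e$ of its position, a slot receives either a token of type $e$ or the facet $e\in L$ itself, and everything is handed out exactly once. Fix one distribution for $L=L_0$ with no slot flipped. The slot that receives a token in this distribution is its {\it home}.

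For each token $t$, of type $e$, take a new symbol $v_t$. For each slot $i$, other than the home of $t$, whose cluster contains $e$, take a set $g_{t,i}$ of $r$ new symbols. Any distribution now defines a patch for each slot, by two rules.
\begin{enumerate}
\item[(1)] Each slot gets the ball obtained from its position by stacking $v_t$ on the type of $t$, for every token $t$ that it receives.
\item[(2)] The balls $g_{t,i}$ and $v_t*\partial g_{t,i}$ are divided between slot $i$ and the home of $t$. Slot $i$ gets $g_{t,i}$ if it receives $t$, and $v_t*\partial g_{t,i}$ otherwise. The home gets the other ball.
\end{enumerate}
Wherever $t$ goes, $v_t$ lies in exactly one ball of each slot whose cluster contains the type of $t$. This includes the home: if $t$ leaves it for slot $i$, the home gets $v_t*\partial g_{t,i}$. Hence the balls of a slot are vertex-disjoint, and neither their boundaries nor the union of their vertex sets depends on the distribution. Together, the patches use each facet of $L$ once, and each facet of the following balls once:
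\begin{equation}\label{eq:A}
v_t*\partial e\quad(t\mbox{ of type }e),\qquad g_{t,i},\qquad v_t*\partial g_{t,i}.
\end{equation}

Form a new template whose clusters are the vertex sets of the patches, with the facets in \eqref{eq:A} required. Order the symbols of $\cQ$ first, then the $v_t$, then the rest. Each symbol is then last in at most $r$ required facets. By Lemma \ref{lm:flips}(a), each $r$-set lies in the clusters of $O(1)$ slots and is the type of $O(1)$ tokens. So the new template is $k_0$-bounded for some $k_0=k_0(d)$. It is $O(\sqrt\gamma)$-sparse, since the patch of a slot on $Q$ meets $V$ only in $Q\cap V$.

Apply Lemma \ref{lm:embed} with singleton groups and target $V$, and let $A$ be the image of \eqref{eq:A}. The fixed distribution gives the patches $P_i$, and a distribution for $L$ gives the $P'_i$.
\end{proof}

The last proposition provides the examples for sharpness. We say that a complex is {\bf orientable} if its facets can be oriented so that their sum is an integral cycle. A facet-disjoint union of spheres is orientable, and so is a complex with a spherical Euler tour.

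\begin{proposition}\label{pr:sharp}
For each $d\ge2$ and all large $n$, there is an even complex $K$ on $n$ vertices, with $\delta(K)\ge(\frac d{d+1}-o(1))n$, that is not orientable.
\end{proposition}
\begin{proof}
Let $R$ be the triangulation of the real projective plane on $\{1,\ldots,6\}$. Every pair of its vertices lies in two triples of $R$ and in two triples outside $R$. Let $\omega=\{7,\ldots,d+4\}$, which is empty if $d=2$. Choose $\pi:V\to\{1,\ldots,d+4\}$ so that the first six fibers have size $n/(2r)\pm1$ and the others have size $n/r\pm1$.

Let $K_0$ consist of all $r$-sets $e$, except those with $\pi(e)=\omega\cup\tau$ for a triple $\tau\subseteq\{1,\ldots,6\}$ outside $R$. The vertices that complete a given side to an excluded set lie in one large fiber or in two small ones. So $\delta(K_0)\ge dn/r-O(1)$.

Fix $\tau_0\in R$. For $J\subseteq K_0$, let $\iota(J)\in\mathbb Z_2$ be the parity of the number of $e\in J$ with $\pi(e)=\omega\cup\tau_0$. If $J$ is orientable, push its integral cycle forward by $\pi$. The terms containing $\omega$ form $\omega*z$, where $z$ is an integral $2$-cycle supported on $R$. Since $H_2(R;\mathbb Z)=0$, we get $z=0$, and so $\iota(J)=0$. It therefore suffices to find an even $K\subseteq K_0$ of large minimum degree with $\iota(K)=1$.

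Let $Y$ contain each facet of $K_0$ independently with probability $p=n^{-1/2^r}$. Given $e\in K_0$, pair each of its vertices with a new vertex from the same fiber. This gives a sphere $O_r\subseteq K_0$ containing $e$, and disjoint choices give $\Omega(n)$ such spheres with no other facet in common. As $p^{2^r-1}n=n^{1/2^r}$, with high probability every $e$ lies in such a sphere whose other facets are all in $Y$, and $\Delta(Y)=o(n)$. Summing over $e$ gives $J\subseteq Y$ with $\partial J\equiv\partial K_0\pmod2$. Thus $K_0\setminus J$ is even.

Modulo $2$, we have $R=\partial c$ for a $3$-chain $c$ on $\{1,\ldots,6\}$. The terms of $\partial(\omega*c)$ containing $\omega$ are exactly those of $\omega*R$. So a copy $Z$ of $\partial(\omega*c)$, on one vertex from each fiber, is an even subcomplex of $K_0$ with $\iota(Z)=1$. Either $K_0\setminus J$ or its symmetric difference with $Z$ is the required $K$.
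\end{proof}

We are ready for the two theorems, and begin with the general one.

\begin{proof}[Proof of Theorem \ref{th:general}]
Choose $1/n\ll\eta\ll\gamma\ll\zeta\ll\eta'\ll\lambda\ll\alpha$. Split $K$ at random as $X\sqcup Z\sqcup K_1\sqcup K_2$, sending each facet independently to $X$ with probability $\gamma$, to $Z$ with probability $\lambda$, and otherwise to $K_1$ or $K_2$ with equal probability. By Chernoff's inequality, we may assume that all degrees in the four parts are within $o(n)$ of their expectations, and that a part of probability $q$ is $(\alpha q^r/2)$-extendable. Choose any $L_0\subseteq X$ with
\begin{equation}\label{eq:L0}
|L_0|=\left\lfloor\tfrac23|X|-\tfrac34\eta|K|\right\rfloor.
\end{equation}
(The size matters only when $d=2$.) Apply Proposition \ref{pr:absorb} with $Y=K_1$, and with $2\gamma$ for $\gamma$, to get $A\subseteq K_1$ and patches $P_i$. Sparseness gives $\Delta(A)\le k_0\zeta n$.

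We use Proposition \ref{pr:cover} twice. Both times, every side $s$ will have degree $\frac12\deg_K(s)\pm3\lambda n$ in the complex to be covered, and degree at most $2\lambda n$ in the reserve. Since $\delta(K)\ge(\frac23+\alpha)\Delta(K)$ and $\Delta(K)\ge\alpha n$, the degree hypothesis holds.

First apply it to $H_1:=K_1\setminus A$, with reserve $Z$, patches $P_i$, parameter $\eta'$, and any permitted number $T_1$ of manifolds. We get spanning triangulations $N_1,\ldots,N_{T_1}$ of $M_1,\ldots,M_{T_1}$. Their union consists of $K_1$, $L_0$, and part of $Z$.

Let $H_2$ be the union of $K_2$ and the unused part of $Z$. The second application is to $H_2$, with reserve $X$, no patches, parameter $\eta$, and the manifolds $M_{T_1+1},\ldots,M_T$. If $d\ge3$, choose any $T$ for which $T-T_1$ is permitted. If $d=2$, then $T$ is given, and
\begin{equation}\label{eq:count}
\sum_{T_1<i\le T}(2n-2\chi(M_i))=|K|-\sum_{i\le T_1}|N_i|=|H_2|+|X|-|L_0|.
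\end{equation}
Here $2nT_0=|H_2|+|X|/3=(0.5\pm0.05)|K|$. By \eqref{eq:L0}, the right side of \eqref{eq:count} is $2nT_0+\frac34\eta|K|+O(1)$. So $T-T_1$ lies between $(1+1.3\eta)T_0$ and $(1+1.7\eta)T_0$, and is permitted.

We get spanning triangulations $N_{T_1+1},\ldots,N_T$ whose union is $H_2\sqcup(X\setminus L)$ for some $L\subseteq X$. As integer vectors,
\[
K-(N_1+\cdots+N_T)=L-L_0.
\]
All complexes on the left are even. If $d=2$, the left side also has coordinate sum zero. Hence $L$ is compatible with $L_0$. Replace each $P_i$ by the patch $P'_i$ of Proposition \ref{pr:absorb}(c). By Lemma \ref{lm:replace}, each $N_c$ remains a spanning triangulation of $M_c$. The replacement adds $L-L_0$ to their sum, which becomes $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Each side has at most $(1/r-\varepsilon)n$ non-neighbors, so $K$ is $r\varepsilon$-extendable. Also $\delta(K)\ge(\frac23+\varepsilon)\Delta(K)$.

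(i)$\Rightarrow$(iv) (even implies a spanning decomposition). This is Theorem \ref{th:general} with every $M_i$ a sphere. Of course (iv) implies (ii).

(i)$\Rightarrow$(ii) (even implies a sphere decomposition). Only $d=2$ needs more argument. The degrees sum to $3|K|$, so $|K|$ is even. Choose an even $q\equiv|K|\pmod{2n-4}$ with $4\le q\le2n$, and write it as a sum of boundedly many even numbers between $4$ and $\varepsilon n$. By extendability, a sphere with any such number of facets can be found greedily: extend a facet to the boundary of a tetrahedron, and stack new vertices. Removing a sphere lowers each degree by at most $2$. So we can remove facet-disjoint spheres with $q$ facets in all, and apply (i)$\Rightarrow$(iv), with $\varepsilon/2$, to what remains.

(ii)$\Rightarrow$(iii) (a sphere decomposition gives a tour). Two sides $s,s'$ sharing $d-1$ vertices have a common neighbor $v$, and then $s+v$ and $s'+v$ share a side. Hence $K$ is strongly connected, and the spheres can be ordered so that each after the first shares a side with an earlier one.

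We merge them by the recombination of \cite[Proposition 2]{hk}. Let $\Sigma$ be a PL sphere touring the union of the earlier spheres, and let the next sphere $N$ share the side $s$ with that union. Slit $N$ along $s$, that is, replace $s$ by two copies with the same boundary, one for each incident facet. Slit $\Sigma$ along a cell that maps to $s$. A slit sphere is homeomorphic to the closed complement of a thin cone over the side, taken inside one incident facet, so it is a PL ball. Glue the two balls by matching their copies of $s$. The result is a regular CW-sphere, again PL, that tours the larger union.

(iii)$\Rightarrow$(i) (a tour forces evenness). The facets of $K$ at a side $s$ are paired off by the $(d-1)$-cells of the sphere that map to $s$.

{\it Sharpness.} The complex of Proposition \ref{pr:sharp} satisfies (i), but none of (ii), (iii), (iv). When $d=2$, we can also make $2n-4$ divide $|K|$. Indeed, inside one fiber of $\pi$ each side misses only $o(n)$ vertices, so we can remove boundedly many spheres there, as above. This preserves evenness and the value $\iota(K)=1$.
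\end{proof}

\section{Historical Context}
Four lines of work lead to these results: (1) decompositions of skeleta of polytopes; (2) spanning manifolds in dense complexes; (3) Euler tours and cycle decompositions in hypergraphs; (4) the methods and examples on which our proofs draw.

(1) Decomposability of skeleta was studied by Betke, Schulz, and Wills \cite{bsw}; in this literature, spanning manifolds are called {\bf 0-Hamiltonian}. Spreer \cite{spreer} partitioned the triangles of the cross-polytope into highly symmetric surfaces of genus at most one. Hammack and Kainen split even $2$-skeleta of Platonic polytopes into spheres and tori \cite{hk-bhms}. They also used the designs of Hanani and Keevash \cite{keevash} to factor skeleta of simplexes into simplex boundaries \cite{hk-geomb}. Those spheres have $d+2$ vertices, and the factorization needs divisibility conditions beyond evenness.

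(2) Georgakopoulos, Haslegrave, Montgomery, and Narayanan \cite{ghmn} proved that degree $(\frac13+o(1))n$ forces one spanning copy of any given surface. Illingworth, Lang, M\"uyesser, Parczyk, and Sgueglia \cite{ilmps} showed that $(\frac12+o(1))n$ forces one spanning sphere in any dimension. The closest predecessor of Theorem \ref{th:general} is the packing theorem of Ehard and Joos \cite{ej}, whose question appears in Section 8.2 of their paper. They can prescribe the triangulations, if these have bounded degree, and they allow the density to tend to zero. On the other hand, their complex must be quasirandom, and a small proportion of its facets is left over.

(3) Glock, Joos, K\"uhn, and Osthus \cite{gjko} found tight Euler tours in complete and quasirandom hypergraphs. For $3$-uniform hypergraphs, Piga and Sanhueza-Matamala \cite{ps} obtained tight Euler tours and decompositions into tight cycles at codegree $(\frac23+o(1))n$. A long tight cycle is not an even complex, so these problems have different divisibility conditions from ours.

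(4) The scheme of a random reserve, a structure that absorbs every admissible subset of it, and an approximate decomposition follows the refined absorption of Delcourt and Postle \cite{dp}, which builds on \cite{keevash,gklo}. Their absorbers are for clique decompositions. Bounded-degree expanding graphs were used inside absorbers by Montgomery \cite{montgomery}. Lemma \ref{lm:embed} is a greedy embedding of a kind familiar from design theory, and steps (2) and (3) of Proposition \ref{pr:cover} use the usual encoding of a list coloring as a matching. For $d=2$, the excluded triples in Proposition \ref{pr:sharp} form the blow-up studied by Frankl and F\"uredi \cite{ff}. The constant $\frac d{d+1}$ also governs the vanishing of real homology in dimension $d-1$; see Lew \cite{lew}.

\section{Discussion}
Hammack and Kainen \cite{hk-monthly} used Walecki's theorem to split the $2$-skeleton of an odd-dimensional cube into surfaces that contain all of its edges. Their argument, which rests on a construction of Danzer (see \cite{hk-geomb}), now runs in every dimension. For a sphere $N$ on the $n$ coordinate directions, take all faces of the $n$-cube whose set of directions is a face of $N$. Every vertex link is a copy of $N$, so this subcomplex is a closed $(d+1)$-manifold, and it contains every edge if $N$ is spanning. Hence, {\it whenever the Corollary gives a decomposition, the $(d+1)$-skeleton of the $n$-cube is a facet-disjoint union of closed manifolds, each containing the whole graph of the cube.}

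The constant $\frac d{d+1}$ has a simple meaning. Above it, the boundary of every $d$-simplex on $V$ can be coned off inside $K$, so a missing facet can be imitated by a stacked one. Just below it, $2$-torsion can separate evenness from orientability. At $d=1$ the formula gives $\frac12$, the constant in Nash-Williams' conjecture. For graphs, a Hamilton decomposition also requires regularity. No such condition appears for $d\ge2$, because vertex links can vary in size.

Proposition \ref{pr:sharp} also rules out decompositions into any orientable manifolds. It says nothing about non-orientable ones, where the threshold could be lower.

Our results require large $n$, and we have not determined the threshold beyond its leading term. It would be good to have an explicit construction, in the manner of Walecki, that proves the Corollary for small $n$ too. We have also not shown that the spanning spheres can be taken pairwise isomorphic, or triangulated in a prescribed way. That form of the question of Ehard and Joos is left open here.

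\end{document}
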